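\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\DD{\mathbb{D}}
\def\B{\mathcal{B}}
\def\N{\mathcal{N}_\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Note}[theorem]{Note}

\title{Noise Amplification by Conformal Maps: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Costin, Dunne and Meynig on the growth of random errors in a Taylor series that is re-expanded in a conformal variable. The standard deviation of the $k$th coefficient follows from Parseval's identity, one residue and one real Laplace integral. The argument covers plane domains and Riemann surfaces, with any number of dominant points. It also shows that the constant prefactor in the original statement must be corrected.
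\end{abstract}

\section{Introduction}

A function known through finitely many Taylor coefficients is often continued beyond its disk of convergence by re-expanding it in a conformal variable, or by forming Pad\'e approximants, whose large order behavior is also governed by a conformal map \cite{Stahl,CD}. Both procedures magnify errors in the input. How fast do these errors grow? Early work on this question concerned functions with poles \cite{Froissart,GP}. For functions with branch points, Costin, Dunne and Meynig \cite[Theorem 4.6]{CDM} found that independent errors of size $\epsilon$ produce an error $n_k$ in the $k$th re-expanded coefficient with standard deviation
\[
\sigma(n_k)\sim A\,\epsilon\,k^{-1/4}\,|z_{\rm inf}|^{-k},
\]
where $z_{\rm inf}$ is the point closest to the origin on the conformal image of the circle of convergence. This is the basis of their law relating the breakdown order to $\log\epsilon$. Similar behavior has since been observed numerically for multipoint Pad\'e approximants \cite{DM}.

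The proof in \cite{CDM}, the only one we know of, writes $n_k$ as a weighted sum of the input errors. It approximates each weight by a complex saddle point expansion, uniformly in two indices, discards the weights outside a central window, and sums the remaining squares by Euler--Maclaurin. Our observation is that the individual weights are never needed:
\begin{enumerate}
\item They are the Fourier coefficients of one function $P_k$ on the unit circle, so the variance is a multiple of $\int|P_k|^2$.
\item Up to an exponentially smaller error, $P_k$ is a single residue.
\item The resulting integral has a positive integrand, and Laplace's method evaluates it.
\end{enumerate}
The theorem in \cite{CDM} also includes almost sure statements about natural boundaries, listed there as Corollary 4.5. We prove these by varying one noise coefficient at a time.

The ingredients are classical. The functions $P_k$ are essentially derivatives of Faber polynomials, and step 2 is a local version of their standard exterior asymptotics \cite{Suetin,MD}. Taking a residue first and an asymptotic integral second is also the pattern of the Pemantle--Wilson method for multivariate generating functions \cite{PW}. Natural boundaries of random series are known in far greater generality \cite{Ryll,Kahane}, and their connection with anti-concentration, which we use in its simplest form, is developed in \cite{DV}. None of these results is assumed below.

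One correction is necessary. The value of $A$ printed in \cite{CDM} is $2^{5/4}\pi|z_{\rm inf}|$ times the true value, and it disagrees with the example worked out in that same paper. We prove the theorem with the correct constant; see Note \ref{N:constant}. The exponential rate and the power of $k$ are unchanged.

Section \ref{sec:variance} expresses the variance as an integral and illustrates the mechanism for one branch cut. Section \ref{sec:theory} contains the general results and their proofs, and Section \ref{sec:appl} gives two applications.

\section{The Variance of the Re-expanded Noise}
\label{sec:variance}

\subsection{An Exact Formula}

Let $r_0,r_1,\dots$ be independent and uniformly distributed in $[-1,1]$, and let $\epsilon>0$. For a function $\varphi$ analytic near $0$ with $\varphi(0)=0$, the noise and its re-expansion are
\[
\N(\omega)=\epsilon\sum_{j\ge0}r_j\,\omega^j,
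\qquad
n(z)=\N(\varphi(z))=\sum_{k\ge0}n_k\,z^k .
\]
Write $[z^k]$ for the coefficient of $z^k$, and put $C_{j,k}=[z^k]\varphi(z)^j$. Then
\begin{equation}\label{eq:nk}
n_k=\epsilon\sum_{j=0}^k C_{j,k}\,r_j .
\end{equation}
Thus $\langle n_k\rangle=0$, and truncating the noise at any order $m\ge k$ does not affect $n_k$. By the geometric series, the weights are the coefficients of
\begin{equation}\label{eq:Pk}
P_k(\omega):=[z^k]\,\frac1{\omega-\varphi(z)}=\sum_{j=0}^kC_{j,k}\,\omega^{-j-1}.
\end{equation}
Let $\|g\|^2=\frac1{2\pi}\int_0^{2\pi}|g(e^{i\theta})|^2d\theta$. Since $\langle r_ir_j\rangle=\frac13\delta_{ij}$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sigma^2(n_k):=\langle|n_k|^2\rangle
=\frac{\epsilon^2}3\sum_{j=0}^k|C_{j,k}|^2
=\frac{\epsilon^2}3\,\|P_k\|^2 .
\end{equation}

\subsection{A Simple Example: One Branch Cut}
\label{sec:onecut}

For the plane cut along $(-\infty,-1]$, the conformal map $\psi$ onto the unit disk and its inverse $\varphi$ are
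\[
\psi(\omega)=\frac{\sqrt{1+\omega}-1}{\sqrt{1+\omega}+1},
\qquad
\varphi(z)=\frac{4z}{(1-z)^2}.
\]
Here $1/(\omega-\varphi(z))$ is rational in $z$, with poles at $\psi(\omega)$ and $1/\psi(\omega)$. Partial fractions give, for $k\ge1$,
\[
P_k(\omega)=\frac{\psi'(\omega)}{\psi(\omega)}
\left(\psi(\omega)^{-k}-\psi(\omega)^k\right),
\qquad
\frac{\psi'(\omega)}{\psi(\omega)}=\frac1{\omega\sqrt{1+\omega}} .
\]
So for large $k$ the integral in \eqref{eq:parseval} is dominated by the term $\psi'/\psi^{k+1}$, near the point of the unit circle where $|\psi|$ is smallest. We now show that this is the general picture.

\section{Mathematical Theory for a General Conformal Map}
\label{sec:theory}

{\bf Notation.} We work in the setting of \cite{CDM}. Let $\Omega$ be a simply connected domain, or a simply connected Riemann surface over the $\omega$ plane. Its first sheet contains the closed unit disk $\overline\DD$, except for a finite nonempty set $\B\subset S^1$ of boundary points of $\Omega$, the leading singularities. Let $\psi:\Omega\to\DD$ be the conformal or uniformization map, with $\psi(0)=0$, and let $\varphi(z)$ be the $\omega$ coordinate of $\psi^{-1}(z)$. The function $\varphi$ is analytic in $\DD$, but on a surface it need not be injective.

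From now on $\psi(\omega)$ denotes the value on the first sheet. Near each point of $\overline\DD\setminus\B$ we have $\varphi(\psi(\omega))=\omega$, so $\varphi'(\psi(\omega))\,\psi'(\omega)=1$. Also $|\psi(\omega)|\to1$ as $\omega\to\B$ within $\overline\DD$, since $\omega$ then leaves every compact subset of $\Omega$. Put
\[
\mathfrak b=\psi(S^1\setminus\B),\qquad
F(\theta)=\log|\psi(e^{i\theta})|,\qquad
\alpha(\theta)=\frac{d^2}{d\theta^2}\log\psi(e^{i\theta}),
\]
so that $\Re\alpha=F''$. This $\alpha$ is the quantity $\psi''/\psi-(\psi'/\psi)^2$ of \cite{CDM}, where the derivatives are taken in $\theta$.

On each arc of $S^1\setminus\B$ the function $F$ is real analytic and negative, and it tends to $0$ at both ends. It therefore attains its absolute minimum $\log\rho$, with $0<\rho<1$, at finitely many points $\omega_\ell=e^{i\theta_\ell}$, $\ell=1,\dots,q$. In the notation of \cite{CDM}, each $\omega_\ell$ is an $\omega_{\rm inf}$, with $z_{\rm inf}=\psi(\omega_{\rm inf})$ and $|z_{\rm inf}|=\rho$.

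The open set $\psi(\DD)$ contains $0$. Its boundary lies in $\mathfrak b\cup S^1$, and so does not meet the disk $|z|<\rho$. Hence
\begin{equation}\label{eq:disk}
\{|z|<\rho\}\subset\psi(\DD),\qquad
\{|z|\le\rho\}\subset\psi(\overline\DD\setminus\B).
\end{equation}

We begin with the almost sure statements, which make up Corollary 4.5 of \cite{CDM}.

\begin{proposition}\label{P:boundary}
The curve $\mathfrak b$ is analytic except possibly at the ends of its arcs, which correspond to $\B$, and $|z_{\rm inf}|<1$. With probability one:
\begin{enumerate}
\item $S^1$ is a natural boundary of $\N$;
\item $\mathfrak b$ is a natural boundary of $n=\N\circ\varphi$;
\item $\limsup_k|n_k|^{1/k}=|z_{\rm inf}|^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first sentence holds because $\psi$ is conformal near $S^1\setminus\B$ and $\rho<1$.

1. Fix an open disk $\Delta$ centered on $S^1$, a point $w\in\Delta$ with $|w|>1$, and $L>0$. Let $E$ be the set of sequences $(r_i)$ for which $\N$ extends analytically to $\DD\cup\Delta$, with modulus at most $L$ on $\Delta$. By Montel's theorem $E$ is closed in the product topology, hence measurable.

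If two sequences in $E$ differ only in the $j$th entry, by $t$, then their extensions differ by $\epsilon t\omega^j$. Evaluating at $w$ gives $\epsilon|t||w|^j\le2L$. So once the other entries are fixed, $E$ confines $r_j$ to an interval of length $2L/(\epsilon|w|^j)$. By Fubini's theorem,
\[
\mathbb P(E)\le\frac{L}{\epsilon|w|^j}\qquad\text{for every }j,
\]
and thus $\mathbb P(E)=0$. Countably many pairs $(\Delta,L)$ account for all continuations across $S^1$.

2. The function $n$ is analytic in $\psi(\DD)$. Composing a continuation of $n$ across a point of $\mathfrak b$ with $\psi$ would continue $\N$ across a point of $S^1$.

3. By \eqref{eq:disk}, $n$ is analytic for $|z|<\rho$, and by 2 it is singular at $z_{\rm inf}$. Its radius of convergence is therefore $\rho$.
\end{proof}

\begin{theorem}\label{T:main}
Assume the generic condition $\Re\alpha(\theta_\ell)>0$ for all $\ell$. Then $n_k$ has mean zero and, as $k\to\infty$,
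\begin{equation}\label{eq:main}
\sigma(n_k)=A\,\epsilon\,k^{-1/4}\,|z_{\rm inf}|^{-k}\,(1+o(1)),
\qquad
A^2=\frac1{6\sqrt\pi\,|z_{\rm inf}|^2}
\sum_{\ell=1}^q\frac{|\psi'(\omega_\ell)|^2}{\sqrt{\Re\alpha(\theta_\ell)}} .
\end{equation}
In particular, if $\omega_{\rm inf}=e^{i\theta_{\rm inf}}$ is unique, then
\begin{equation}\label{eq:A}
A=3^{-1/2}(4\pi)^{-1/4}\,|z_{\rm inf}|^{-1}\,
|\psi'(\omega_{\rm inf})|\,[\Re\alpha(\theta_{\rm inf})]^{-1/4}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:nk} and \eqref{eq:parseval}, it remains only to find $\|P_k\|$.

\smallskip
\emph{The residue.} By \eqref{eq:disk}, $\varphi$ is injective with nonzero derivative on $|z|\le\rho$. By compactness it remains injective on $|z|\le R$ for some $R\in(\rho,1)$. (For a plane domain any such $R$ will do.) Fix $s\in(\rho,R)$, and let
\[
I=\{\omega\in S^1\setminus\B:\ |\psi(\omega)|<s\}.
\]
This is a neighborhood in $S^1$ of the points $\omega_\ell$, and its closure avoids $\B$.

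If $\omega\in I$, the only pole of $1/(\omega-\varphi(z))$ in $|z|\le R$ is $z=\psi(\omega)$. It is simple, with residue $-\psi'(\omega)$. Therefore
\[
P_k(\omega)-\frac{\psi'(\omega)}{\psi(\omega)^{k+1}}
=\frac1{2\pi i}\oint_{|z|=R}\frac{dz}{z^{k+1}(\omega-\varphi(z))}
=O(R^{-k}).
\]
The bound is uniform on $I$, because $I$ lies in the compact set $\varphi(\{|z|\le s\})$, which is disjoint from $\varphi(\{|z|=R\})$.

By \eqref{eq:disk}, $\varphi(\{|z|\le\rho\})$ meets $S^1$ only at the points $\omega_\ell$. The compact set $S^1\setminus I$ is thus at positive distance from it, and hence from $\varphi(\{|z|\le\tau\})$ for some $\tau\in(\rho,R)$. Cauchy's estimate in \eqref{eq:Pk} gives $P_k=O(\tau^{-k})$ uniformly on $S^1\setminus I$.

Combining the two cases with the triangle inequality,
\begin{equation}\label{eq:reduction}
\|P_k\|=\rho^{-k}\sqrt{\frac{J_k}{2\pi}}+O(\tau^{-k}),
\qquad
J_k:=\int_{e^{i\theta}\in I}
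\left|\frac{\psi'(e^{i\theta})}{\psi(e^{i\theta})}\right|^2
e^{-2k(F(\theta)-\log\rho)}\,d\theta .
\end{equation}

\smallskip
\emph{The Laplace integral.} Let $a_\ell=F''(\theta_\ell)=\Re\alpha(\theta_\ell)$. As $t\to0$ we have $2(F(\theta_\ell+t)-\log\rho)\sim a_\ell t^2$, and the left side is at least $a_\ell t^2/2$ on a small fixed interval around $t=0$. Outside these $q$ intervals the integrand of $J_k$ is uniformly exponentially small. Inside them, the substitution $t=u/\sqrt k$ and dominated convergence give
\[
\sqrt k\,J_k\longrightarrow
\sum_{\ell=1}^q\frac{|\psi'(\omega_\ell)|^2}{\rho^2}
\int_{-\infty}^\infty e^{-a_\ell u^2}du
=\frac{\sqrt\pi}{\rho^2}\sum_{\ell=1}^q\frac{|\psi'(\omega_\ell)|^2}{\sqrt{a_\ell}} .
\]
Since $\tau>\rho$, the error term in \eqref{eq:reduction} is negligible. By \eqref{eq:parseval}, $\sigma^2(n_k)\sim\epsilon^2\rho^{-2k}J_k/(6\pi)$, which is \eqref{eq:main}.
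\end{proof}

\begin{Note}\label{N:constant}
The constant printed in \cite[Theorem 4.6]{CDM} is
\[
3^{-1/2}(2\pi)^{3/4}\,|\psi'(\omega_{\rm inf})|\,[\Re\alpha]^{-1/4},
\]
which is \eqref{eq:A} multiplied by $2\pi\cdot|z_{\rm inf}|\cdot2^{1/4}$. The saddle point value of $C_{j,k}$ used there omits the factor $1/2\pi$ of Cauchy's formula and one power of $1/z_{\rm inf}$. The last factor comes from a missing $2$ in the exponent when the Gaussian is squared.

The example of Section \ref{sec:onecut} gives an independent check. For $|z|\le(1+\sqrt2)^{-2}$ we have $|\varphi(z)|\le1$, with equality only at $z=(1+\sqrt2)^{-2}$. Hence $\omega_{\rm inf}=1$ and $\rho=(1+\sqrt2)^{-2}$. At this point $|\psi'/\psi|=2^{-1/2}$ and $\alpha=\frac12\omega(1+\omega)^{-3/2}=2^{-5/2}$, so \eqref{eq:main} becomes
\begin{equation}\label{eq:onecut}
\sum_jC_{j,k}^2\sim\frac{(1+\sqrt2)^{4k}}{2^{3/4}\sqrt{\pi k}} .
\end{equation}
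This is exactly the result found by direct summation in \cite[Section 3.2]{CDM}. The printed general constant would multiply it by about $1.64$. For $k=3,4,5$ the exact sums are $8336$, $238848$ and $7152016$, and their ratios to the right side of \eqref{eq:onecut} are $1.10$, $1.07$ and $1.05$.
\end{Note}

\begin{Note}\label{N:degenerate}
The statement in \cite{CDM} asks for $\alpha\ne0$, but its formula is meaningful only when $\Re\alpha>0$. Our reduction \eqref{eq:reduction} uses neither condition, so degenerate minima can be treated in the same way. By analyticity, $F(\theta_\ell+t)-\log\rho\sim c_\ell t^{2p_\ell}$ with $c_\ell>0$ and integers $p_\ell\ge1$. Put $p=\max p_\ell$. The substitutions $t=u\,k^{-1/(2p_\ell)}$ give
\[
\sigma^2(n_k)\sim\frac{\epsilon^2}{3\pi}\,
\Gamma\!\left(1+\frac1{2p}\right)\rho^{-2k-2}
\sum_{\ell:\,p_\ell=p}\frac{|\psi'(\omega_\ell)|^2}{(2c_\ell k)^{1/(2p)}} .
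\]
In every case $\|P_k\|^{1/k}\to\rho^{-1}$.
\end{Note}

\section{Applications}
\label{sec:appl}

\subsection{Symmetric Branch Cuts}

For $M$ radial cuts starting at the roots of $\omega^M=-1$, the conformal map is $\psi_M(\omega)=\psi(\omega^M)^{1/M}$, with $\psi$ as in Section \ref{sec:onecut}. The points $\omega_\ell$ are the $M$th roots of unity, and $\rho=(1+\sqrt2)^{-2/M}$. At each of them $|\psi_M'/\psi_M|=2^{-1/2}$ and $\alpha=2^{-5/2}M$. Theorem \ref{T:main} gives
\[
\sigma^2(n_k)\sim\frac{\epsilon^2}3\,
\frac{\sqrt M\,(1+\sqrt2)^{4k/M}}{2^{3/4}\sqrt{\pi k}} .
\]
In an individual weight the contributions of the $M$ points interfere: $C_{j,k}=0$ unless $j\equiv k\pmod M$. In \eqref{eq:reduction} they come from disjoint arcs and simply add.

\subsection{The Breakdown Order}

The same estimates locate the order at which the coefficients become unreliable, for almost every realization of the noise.

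\begin{Corollary}
With probability one, $\lim_k|n_k|^{1/k}=|z_{\rm inf}|^{-1}$. Moreover, fix $\delta>0$ and let $k_c$ be the first $k$ with $|n_k|>\delta$. For almost every sequence $(r_j)$,
\[
k_c\sim\frac{\log\epsilon}{\log|z_{\rm inf}|}\qquad\text{as }\epsilon\to0 .
\]
\end{Corollary}

\begin{proof}
By Cauchy--Schwarz, $|n_k|\le\epsilon\sqrt{k+1}\,\|P_k\|$. In the other direction, some $j$ has $|C_{j,k}|\ge\|P_k\|/\sqrt{k+1}$. Fixing all the variables except this $r_j$, we find
\[
\mathbb P\left(|n_k|\le\epsilon\|P_k\|\,k^{-2}\right)\le\sqrt{k+1}\;k^{-2}.
\]
This is summable, so the Borel--Cantelli lemma and Note \ref{N:degenerate} give the first claim. Thus $n_k/\epsilon$, which does not depend on $\epsilon$, satisfies $\log|n_k/\epsilon|\sim k\log(1/\rho)$. The second claim follows, since $k_c$ is the first index at which this quantity exceeds $\log(\delta/\epsilon)$.
\end{proof}

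With $k=2N$, this is the scaling proposed in \cite{CDM} for the breakdown of the $[N,N]$ Pad\'e approximant. The passage from conformal maps to Pad\'e approximants is a separate step, which we do not address.

\section{Conclusions}

The variance of the re-expanded noise is, up to an exponentially small relative error, the integral of $\frac{\epsilon^2}{6\pi}|\psi'|^2|\psi|^{-2k-2}$ over the part of the unit circle where $|\psi|$ is near its minimum. The rate $|z_{\rm inf}|^{-k}$, the factor $k^{-1/4}$ and the constant $A$ all follow from this one integral. Together, Proposition \ref{P:boundary} and Theorem \ref{T:main} establish every assertion of \cite[Theorem 4.6]{CDM}, with its prefactor corrected.

\begin{thebibliography}{99}

\bibitem{CDM} O. Costin, G. V. Dunne and M. Meynig, ``Noise Effects on Pad\'e Approximants and Conformal Maps'', arXiv:2208.02410 (2022). Statement numbers and formulas refer to the arXiv version.

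\bibitem{Stahl} H. Stahl, ``The Convergence of Pad\'e Approximants to Functions with Branch Points'', J. Approx. Theory {\bf 91}, 139--204 (1997).

\bibitem{CD} O. Costin and G. V. Dunne, ``Uniformization and Constructive Analytic Continuation of Taylor Series'', Commun. Math. Phys. {\bf 392}, 863--906 (2022).

\bibitem{Froissart} M. Froissart, ``Approximation de Pad\'e. Application \`a la physique des particules \'el\'ementaires'', Les rencontres physiciens-math\'ematiciens de Strasbourg RCP25 {\bf 9} (1969).

\bibitem{GP} J. Gilewicz and M. Pindor, ``Pad\'e approximants and noise: a case of geometric series'', J. Comput. Appl. Math. {\bf 87}, 199--214 (1997).

\bibitem{DM} M. Derevyagin and M. Meynig, ``A remark on Chebyshev rational functions, multipoint Pad\'e approximants and Noise'', arXiv:2606.13965 (2026).

\bibitem{Suetin} P. K. Suetin, {\it Series of Faber Polynomials} (Gordon and Breach, 1998).

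\bibitem{MD} E. Mi\~na-D\'iaz, ``On the asymptotic behavior of Faber polynomials for domains with piecewise analytic boundary'', arXiv:0706.1806 (2007).

\bibitem{PW} R. Pemantle and M. C. Wilson, ``Asymptotics of multivariate sequences I: Smooth points of the singular variety'', J. Combin. Theory Ser. A {\bf 97}, 129--161 (2002).

\bibitem{Ryll} C. Ryll-Nardzewski, ``D. Blackwell's conjecture on power series with random coefficients'', Studia Math. {\bf 13}, 30--36 (1953).

\bibitem{Kahane} J.-P. Kahane, {\it Some Random Series of Functions}, 2nd edition (Cambridge University Press, 1985).

\bibitem{DV} S. Dostoglou and P. Valettas, ``A probabilistic approach to strong natural boundaries'', arXiv:2510.08717 (2025).

\end{thebibliography}
\end{document}
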